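# Nearly optimal tree-width bounds for immersion in four-edge-connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Dvořák, Klimošová and Seymour proved that every four-edge-connected graph of sufficiently large tree-width contains any fixed graph of maximum degree four as a strong immersion. We prove that tree-width $n(\log n)^{O(1)}$ suffices for all such graphs on $n$ vertices. In particular, the tree-width needed to force the $g\times g$ grid is $g^2(\log g)^{\Theta(1)}$. Both bounds are best possible up to the power of the logarithm.

## 1. Introduction

Graphs are finite and may have loops and parallel edges. *Immersion* means strong immersion, as in [1]. Equivalently, $H$ is immersed in $G$ if its vertices can be mapped to distinct *branch vertices* of $G$, and its edges to edge-disjoint trails with the corresponding ends, so that no trail has a branch vertex in its interior. (The trails can be shortened to paths, or to cycles in the case of loops.) Logarithms are to base 2.

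Let $J_g$ be the $g\times g$ grid. Let $\phi(g)$ be the least $k$ such that every four-edge-connected graph of tree-width at least $k$ immerses $J_g$.

**Previous results.** Chudnovsky, Dvořák, Klimošová and Seymour [1, Theorem 1.2] proved that $\phi(g)$ is finite, with no explicit bound. Barabash, Geelen, McCarty, McFarland and Wollan [2, §18.2] recently recorded a computable bound for 4-regular host graphs. I know of no explicit bound in the literature.

One would expect some polynomial bound to follow from the polynomial grid-minor and flat wall theorems. However, an argument that begins by extracting a $g\times g$ grid minor inherits the exponent of the grid-minor theorem. That exponent is 9 in the work of Chuzhoy and Tan [3] and 6 in a recent preprint of Hajiaghayi [4]. Robertson, Seymour and Thomas [5] suggested that it is 2. We obtain exponent 2 for immersions unconditionally.

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $n\ge2$, and let $G$ be a four-edge-connected graph with
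$$\operatorname{tw}(G)\ge n(\log 2n)^C .$$
Then $G$ immerses every $n$-vertex graph of maximum degree at most four. The same holds if $G$ is only assumed to have no edge-cut of size exactly three, for example if $G$ is Eulerian.

**Theorem 2.** $\ \Omega(g^2\log g)\le \phi(g)\le g^2(\log 2g)^{O(1)}$.

Theorem 1 is optimal up to the logarithmic factor, as $K_{n-1}$ shows. It cannot be obtained by first immersing a grid, even with the optimal value of $\phi$. Indeed, an $n$-vertex 4-regular expander is immersed in $J_g$ only if $g=\Omega(n)$. We do not optimise $C$, and we do not treat the variant of the theorem in [1] in which the branch vertices are prescribed to lie on a given wall.

**Outline.** Section 3 reduces to a graph $G$ of bounded degree and polynomial size. Section 4 shows that a well-connected piece of the line graph $L(G)$ can be contracted to a clique whose vertices share the boundary of the piece evenly. Section 5 uses this to contract all of $L(G)$ to a highly connected union of cliques. A random colouring then gives many disjoint subgraphs that each retain the connectivity of $G$, and these yield an expander minor of nearly linear size in $L(G)$. Section 6 converts minors of $L(G)$ into strong immersions in $G$.

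Several techniques come from work on routing:

- well-linked decompositions and grouping along a tree (Chekuri, Khanna and Shepherd [6]);
- contracting clusters, and choosing them by a potential (Andrews [7], Chuzhoy [8]);
- random splitting followed by the cut-matching game (Rao and Zhou [9]).

Lemma 9 and the last step of Lemma 11 adapt arguments of Plotkin, Rao and Smith [10] and of Krivelevich and Nenadov (see [11]).

## 2. Notation and quoted results

For a vertex set $A$, let $\bar A$ be its complement, $e(A,A')$ the number of edges between $A$ and a disjoint set $A'$, and $d(A)=e(A,\bar A)$. A set $Z$ is *$\alpha$-well-linked* if
$$d(A)\ge\alpha\min\{|Z\cap A|,|Z\setminus A|\}\quad\text{for all }A.$$
A vertex set is *connected* if it induces a connected subgraph. A *model* of $M$ is a family of disjoint connected *branch sets*, one for each vertex of $M$, such that adjacent vertices have adjacent branch sets. Line graphs are taken to be simple. All implicit constants are absolute.

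An *$r$-wall* is a subdivision of the elementary $r$-wall, the usual brick-wall subgraph of the $2r\times r$ grid [12]. It has $r$ disjoint rows (the subdivided grid rows) and $r$ disjoint zigzag columns. Each vertex of degree three lies in a row and a column. Each row meets each column, and they share at most two vertices of degree three.

We need only the following consequence of the definition of a *flat* wall in [12]. There is a separation $(F',F)$ of the graph, with the wall contained in $F$, such that:

- $\Omega=F\cap F'$ lies on the outer cycle of the wall and meets every row;
- the subgraph induced on $F$ has no *cross*, meaning two disjoint paths, internally disjoint from $\Omega$, whose four ends lie in $\Omega$ and alternate on the outer cycle.

We use the following results.

**(F1) Sparsifiers** (Chekuri and Chuzhoy [13]). A graph of tree-width at least $k$ has a topological minor with maximum degree at most three, $k^{O(1)}$ vertices, and tree-width $\Omega(k/(\log k)^{O(1)})$.

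**(F2) Standard facts** (see [14]). A graph of tree-width $w$ has a 1-well-linked set of size $\Omega(w)$. Given nonnegative vertex weights, one can delete at most $w+1$ vertices so that each remaining component has at most half of the total weight.

**(F3) Linear grids** (Gorsky, Stamoulis, Thilikos and Wiederrecht [15]). A graph with no $K_T$ minor and no $J_g$ minor has tree-width $O(T^2g+T^{2304})$.

**(F4) Flat walls** (Kawarabayashi, Thomas and Wollan [12]). Suppose a graph contains an $R$-wall with $R\ge49152T^{24}(40T^2+r)$. Then either it has a $K_T$ model in which every branch set meets at least $T$ rows of that wall, or deleting at most $12288T^{24}$ vertices leaves a graph with a flat $r$-wall.

**(F5) Max-flow min-cut with vertex capacities.** Suppose each vertex $v$ may send up to $\mu(v)$ units of flow to a set of sinks, and each vertex may carry at most $c$ units, counting flow that starts or ends there. The maximum total flow is
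$$\min_W\big(c|W|+\mu(R_W)\big),$$
where $R_W$ is the set of vertices joined to a sink after the vertex set $W$ is deleted.

**(F6) Confluent flows** (Chen, Kleinberg, Lovász, Rajaraman, Sundaram and Vetta [16]). Suppose vertex demands can be routed fractionally to $s$ sinks so that each vertex carries at most $c$ units. Then there are $s$ disjoint connected sets, one containing each sink, that cover all vertices of positive demand and each have total demand at most $(1+\ln s)c$.

**(F7) Counting cuts** (Karger and Stein [17]). If every cut of an edge-weighted $N$-vertex graph has weight at least $\lambda>0$, then for each integer $i\ge1$ at most $N^{2i}$ cuts have weight at most $i\lambda$.

**(F8) The cut-matching game** (Khandekar, Rao and Vazirani [18]). Take $h$ points, with $h$ even. In each round one player chooses a bisection and the other supplies a perfect matching across it. The first player has a randomised strategy lasting $O(\log^2h)$ rounds such that, whatever the second player does, with positive probability the union of the matchings satisfies $d(A)\ge\frac12\min\{|A|,|\bar A|\}$ for all $A$.

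## 3. Reduction to a small graph of bounded degree

**Lemma 3.** Let $k$ be sufficiently large, and let $G$ be four-edge-connected with tree-width at least $k$. There are a loopless four-edge-connected graph $G_1$, with maximum degree at most five and $k^{O(1)}$ edges, and a set $S\subseteq V(G_1)$ such that:

1. every vertex of $G_1$ is within distance four of $S$;
2. every graph of maximum degree at most four that is immersed in $G_1$ with all branch vertices in $S$ is immersed in $G$;
3. $L(G_1)$ has a $\frac1{15}$-well-linked set of size at least $k/(\log k)^{O(1)}$.

**Proof.** Let $H_0$ be given by (F1). By (F2) it has a 1-well-linked set $Z_0$ with $|Z_0|\ge k/(\log k)^{O(1)}$. In particular $|Z_0|>10$.

A *configuration* consists of a loopless four-edge-connected graph $G'$, a map $\pi:V(H_0)\to V(G')$, and edge-disjoint paths, possibly trivial, joining $\pi(u)$ to $\pi(v)$ for the edges $uv$ of $H_0$. The edges of these paths are called *used*. We require that:

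- every graph of maximum degree at most four immersed in $G'$ is immersed in $G$;
- each vertex of $G'$ is incident with at most five used edges and has at most five preimages in $Z_0$.

The subdivision of $H_0$ in $G$ gives a configuration once loops are deleted. Choose a configuration with $|V(G')|+|E(G')|$ minimum. Put $z(A)=|Z_0\cap\pi^{-1}(A)|$. Since $Z_0$ is 1-well-linked,
$$\text{at least }\min\{z(A),z(\bar A)\}\text{ used edges leave }A. \tag{1}$$

*Claim 1. If $d(A)\le5$ and $z(A)\le|Z_0|/2$, then $|A|\le1$.*

Suppose $|A|\ge2$. We first show that, for any four edges leaving $A$, some $v\in A$ has four edge-disjoint paths to $\bar A$ ending with these edges. This is Menger's theorem if $d(A)=4$.

Otherwise let $e$ be the fifth edge, and suppose no $v$ works. Then every $v\in A$ lies in a set $A_v\subseteq A$ left by at most three edges of $G'-e$. Thus $d(A_v)=4$ and $e$ leaves $A_v$, so all the sets $A_v$ contain the same end of $e$. By submodularity and four-edge-connectivity, the union of two intersecting subsets of $A$ with $d=4$ again has $d=4$. Hence $d(A)=4$, a contradiction.

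Now identify $A$ to one vertex and delete loops. An immersion of a graph of maximum degree at most four uses at most four edges at the new vertex. It therefore lifts to $G'$ through a vertex $v$ as above. By (1), $z(A)\le5$. After shortening the images of our paths we have a smaller configuration, a contradiction.

*Claim 2. Every unused edge has an end of degree four.*

Otherwise, by Claim 1, the edge lies in no cut of size four, and it can be deleted.

*Claim 3. Every vertex of degree four is in the image of $\pi$.*

Suppose $v$ is not. Pair its edges so that consecutive edges of each of our paths are paired. Split off both pairs, and delete $v$ and any loops. By minimality, the result has a cut $(A,A')$ with at most three edges, where we may assume $z(A)\le |Z_0|/2$.

We can add $v$ to one side and obtain a cut of $G'$ of the same size, unless one pair of edges goes entirely to $A$ and the other entirely to $A'$. So this last case occurs, and $d_{G'}(A\cup\{v\})\le5$. This contradicts Claim 1.

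By Claims 2 and 3 there are at most $4|V(H_0)|$ unused edges. A vertex outside the image of $\pi$ has degree at least five and at most four used edges, so it is joined by an unused edge to the image of $\pi$. Hence $G'$ has $O(|V(H_0)|)$ vertices and edges.

Form $G_1$ by replacing each vertex of degree $p\ge6$ by a cycle of length $p$ with all edges doubled, and attaching one original edge to each vertex of the cycle. Then $G_1$ is four-edge-connected and has maximum degree at most five. Let $S$ be the set of vertices that were not replaced. Contracting the cycles proves assertion 2. Among any six consecutive vertices of a cycle, one is incident with an unused original edge, and this edge leads to $S$. This proves assertion 1.

Choose a representative in $G_1$ for each vertex of $G'$. Let $Z_1$ be the set of representatives of $\pi(Z_0)$, so $|Z_1|\ge|Z_0|/5$. Given a cut of $G_1$, move each split cycle to the side of its representative. For each such cycle this removes at least four edges from the cut and adds at most five used edges. By (1), $Z_1$ is $\frac45$-well-linked.

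Choose an edge at each vertex of $Z_1$, and let $Z$ be the set of chosen edges. Then $|Z|\ge|Z_1|/2$. For $X\subseteq E(G_1)$, let $Y$ be the set of vertices incident with edges both in and outside $X$. Let $A$ be the set of vertices all of whose edges are in $X$. Then $|Y|\le2d_{L(G_1)}(X)$ and $d_{G_1}(A)\le5|Y|$. Hence
$$\min\{|Z\cap X|,|Z\setminus X|\}\le|Y|+\min\{|Z_1\cap A|,|Z_1\setminus A|\}\le\tfrac{29}4|Y|\le15\,d_{L(G_1)}(X).$$
This proves assertion 3. ∎

## 4. Clusters in the line graph

In Sections 4 and 5, $G$ is a loopless four-edge-connected graph of maximum degree at most five, $\Gamma=L(G)$, and $Z\ne\emptyset$ is $\frac1{15}$-well-linked in $\Gamma$. Thus $\Gamma$ is connected and has maximum degree at most eight. In these two sections, four-edge-connectivity is used only through the next lemma.

**Lemma 4.** If $X\subsetneq V(\Gamma)$ and $\Gamma[X]$ has a flat $r$-wall, then $r^2=O(d_\Gamma(X))$.

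**Proof.** Since $d_\Gamma(X)\ge1$, we may assume that $r$ is large. Take $F$ and $\Omega$ from the description of flatness, and regard them as sets of edges of $G$. Let $V_0$ be the set of ends of edges in $F\setminus\Omega$. Every edge of $X$ with an end in $V_0$ belongs to $F$. For $D\subseteq V(G)$, let $d_F(D)$ count the edges of $F$ leaving $D$.

For $v\in V_0$, the edges of $F$ at $v$ form a clique in $\Gamma[F]$. Four disjoint paths from this clique to $\Omega$ would give a cross. So some $W\subseteq F$ with $|W|\le3$ separates the clique from $\Omega$ in $\Gamma[F]$.

Let $D_v$ be the vertex set of the component of $(V(G),F\setminus W)$ containing $v$. No edge of this component is joined to $\Omega$ in $\Gamma[F]-W$. In particular $D_v\subseteq V_0$, and clearly $d_F(D_v)\le3$.

Consider a degree-three vertex of the wall which, as an edge of $G$, has an end in $D_v$. Its row meets $W$, since every row meets $\Omega$. Its column also meets $W$, since the column meets some row that avoids $W$. So there are at most $3\cdot3\cdot2=18$ such vertices.

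Cover $V_0$ by nonempty sets $D$, each contained in some $D_v$ and satisfying $d_F(D)\le3$, with $\sum|D|$ minimum. These sets are disjoint, because
$$d_F(D\setminus D')+d_F(D'\setminus D)\le d_F(D)+d_F(D')$$
would allow us to shrink one of two intersecting sets. The wall has at least a constant times $r^2$ degree-three vertices off its outer cycle, and their ends lie in $V_0$. So the cover has at least a constant times $r^2$ members.

Every member $D$ contains an end of an edge outside $X$. Otherwise all edges incident with $D$ lie in $F$, so $D\ne V(G)$ and $d_G(D)\le3$, which is impossible. Finally, at most $2d_\Gamma(X)$ vertices of $G$ are incident with edges both in and outside $X$. ∎

For $X\subseteq V(\Gamma)$ define
$$\partial(X)=d_\Gamma(X)+|X\cap Z|.$$
This is positive when $X\ne\emptyset$. For $v\in X$, let $\mu_X(v)$ be the number of neighbours of $v$ outside $X$, plus one if $v\in Z$. Thus $\mu_X(X)=\partial(X)$, and $\partial(A)=\mu_X(A)+e(A,X\setminus A)$ for $A\subseteq X$.

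For $0<\alpha\le1$, call $X$ an *$\alpha$-cluster* if it is connected and
$$e(A,X\setminus A)\ge\alpha\min\{\mu_X(A),\mu_X(X\setminus A)\}\quad\text{for all }A\subseteq X.$$

**Lemma 5.** Let $B\ge16$ and $\beta=1/(8\log B)$. Every $U\subseteq V(\Gamma)$ has a partition into $\beta$-clusters $X$ with $\partial(X)\le B$ such that:

(a) every union $A$ of parts satisfies $\partial(A)\ge\min\{B,\frac12\sum_{X\subseteq A}\partial(X)\}$, where the sum is over parts;

(b) every $A\subseteq U$ with $(1+1/\beta)\partial(A)<B$ meets at most $3B$ parts.

**Proof.** Put $\psi(x)=x\log(Bx)$. Among partitions whose parts all have $\partial\le B$, choose one minimising $\sum_X\psi(\partial(X))$. The partition into singletons is eligible.

For $1\le x\le B$ we have $x\log B\le\psi(x)\le2x\log B$. So if (a) failed, merging the parts in $A$ would reduce the sum. Splitting a disconnected part would also reduce it.

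Suppose a part $X$ has a bipartition with $\mu_X$-weights $a\le a'$ and with $e<\beta a$ crossing edges. Put $x=a+a'$. The two sides have $\partial$-values $a+e\le2x/3$ and $a'+e\le x$. Splitting $X$ changes the sum by at most
$$2e\log(Bx)-a\log(3/2)\le4e\log B-a\log(3/2)<0.$$
Hence all parts are $\beta$-clusters.

For (b), let $A^*$ be the union of the parts $X$ with $\mu_X(X\cap A)>\partial(X)/2$. Then
$$\partial(A^*)\le\partial(A)+\sum_X\min\{\mu_X(X\cap A),\mu_X(X\setminus A)\}\le(1+1/\beta)\partial(A)<B.$$
By (a), $A^*$ contains fewer than $2B$ parts, and these include all parts contained in $A$. At most $\partial(A)<B$ further parts meet $A$. ∎

We next find a clique minor in a cluster that no small set separates from the boundary of the cluster.

**Lemma 6.** There is a constant $c_0$ with the following property. Let $u\ge100$ be an integer, and let $X\ne V(\Gamma)$ be an $\alpha$-cluster with $b=\partial(X)\ge(u/\alpha)^{c_0}$. Then $\Gamma[X]$ has a $K_T$ model with $T\ge u^2$ such that, for every $W\subseteq X$ with $|W|<u$,
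$$\mu_X(X\setminus C_W)\le8|W|/\alpha. \tag{2}$$
Here $C_W$ is the component of $\Gamma[X]-W$ containing the branch sets that avoid $W$.

**Proof.** Put $y=16u/\alpha$, $B_0=\lceil y^2\rceil$ and $T=4B_0$. Partition $X$ by Lemma 5 with parameter $B_0$. Contract the parts of $\Gamma[X]$ to obtain $\Gamma^*$, and let $w=\operatorname{tw}(\Gamma^*)$.

By (F2), we can delete at most $w+1$ parts so that each remaining component has $\mu_X$-weight at most $b/2$. Each deleted part has weight at most $B_0\le b/2$. So the components and deleted parts can be divided into two classes, each of weight at least $b/4$. At most $(w+1)B_0$ edges join the classes. Since $X$ is an $\alpha$-cluster,
$$w+1\ge\alpha b/(4B_0).$$

We claim that $\Gamma[X]$ has a $K_T$ model in which any $T-u$ branch sets together meet at least $T-u$ parts. This is clear if $\Gamma^*$ has a $K_T$ minor.

Otherwise, (F3) gives a $2R\times2R$ grid minor of $\Gamma^*$ with $R\ge b/(u/\alpha)^{O(1)}$. Since walls are subcubic, this yields an $R$-wall in $\Gamma[X]$ in which each row lies in the branch sets of the corresponding grid row. In particular no part meets two rows. Apply (F4) in $\Gamma[X]$. Its first outcome gives the claimed model. In its second outcome, $\Gamma[X\setminus A]$ has a flat $r$-wall, where
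$$|A|\le(u/\alpha)^{O(1)},\qquad r\ge b/(u/\alpha)^{O(1)}.$$
But Lemma 4 gives $r^2=O(b+8|A|)$, which is impossible when $c_0$ is large. This proves the claim.

Now let $|W|<u$. The set $C_W$ meets at least $T-u>3B_0$ parts, and $e(C_W,X\setminus C_W)\le8|W|$. If $\mu_X(C_W)\le b/2$, the cluster inequality gives $\partial(C_W)\le8u/\alpha+8u\le y$. Since $(1+8\log B_0)y<B_0$, this contradicts Lemma 5(b). So $\mu_X(C_W)>b/2$, and the cluster inequality gives (2). ∎

**Lemma 7.** There is a constant $c_1\ge1$ with the following property. Let $t\ge2$ be an integer, and let $X\ne V(\Gamma)$ be an $\alpha$-cluster with $b=\partial(X)\ge(t/\alpha)^{c_1}$. Then $X$ has a partition into connected, pairwise adjacent sets, each of $\mu_X$-weight between $1$ and $b/t$.

**Proof.** Write $\mu=\mu_X$, $s=25t^2$ and $u=s^2$. For large $c_1$, Lemma 6 applies and $b\ge8u/\alpha$. Take the resulting $K_T$ model, and choose one vertex of each branch set as a sink.

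Apply (F5) in $\Gamma[X]$ with vertex capacity $b/u$. Every $W$ gives a value of at least $b$. This is immediate for $|W|\ge u$, and follows from (2) for $|W|<u$. So all of $\mu$ can be routed to the sinks.

Decompose this flow into weighted paths, and truncate each path as soon as it has met $s$ different branch sets. Call *special* the $s$ branch sets met by the least weight of truncated paths. The paths meeting special sets have total weight at most $s^2b/T\le b/s$.

Now contract the special sets, and use the resulting $s$ vertices as the only sinks. Give every other vertex $v$ the supply $\mu(v)$, and give all vertices capacity $b/s$. We claim that at least $b-3b/s$ units can be routed. By (F5), it is enough to consider sets $W$ with $|W|<s$. Discard the truncated paths that

- meet a special set, or
- meet a non-sink vertex of $W$, or
- end at the chosen vertex of a non-special branch set that meets $W$.

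Each class has weight at most $b/s$, because $s\cdot b/u=b/s$. Every remaining path meets a non-special branch set disjoint from $W$: either it meets $s$ branch sets, or it was not truncated and ends in such a set. That branch set is adjacent to every sink, and some sink is outside $W$. So $\mu(R_W)\ge b-3b/s$, proving the claim.

Apply (F6) to the supplies that were routed, and undo the contractions. Extend the resulting $s$ sets to a partition of $X$ into connected sets. They are pairwise adjacent, since each contains a special set. The unrouted weight is at most $3b/s$, so each set has weight at most
$$(4+\ln s)\,b/s\le5b/\sqrt s=b/t.$$
Finally, merge the sets of weight zero into a set of positive weight. ∎

## 5. Large minors of the line graph

A *$\rho$-network* is a simple graph with positive edge weights $w$ and vertex volumes $1\le\operatorname{vol}(x)\le\rho$, in which the edges at each vertex $x$ have total weight at most $2\operatorname{vol}(x)$. Write $w(A,A')$ for the weight between disjoint sets $A$ and $A'$, and $w(A)=w(A,\bar A)$. Put $\kappa=106$.

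**Lemma 8.** Let $\tau$ be a sufficiently large integer, $\rho=\tau^{2c_1}$ and $B=\tau\rho$. Suppose $|Z|>B$. There is a $\rho$-network $\mathcal N$ whose vertices are the sets of a partition of $V(\Gamma)$ into connected sets, and whose edges join sets adjacent in $\Gamma$. Its total volume lies between $|Z|$ and $9|V(\Gamma)|$. If $z(x)=|x\cap Z|$, then $z(x)\le\operatorname{vol}(x)$, and for every $A\subseteq V(\mathcal N)$,
$$\kappa\,w(A)\ge\min\{z(A),z(\bar A)\}, \tag{3}$$
$$\kappa\,w(A)\ge\min\{\operatorname{vol}(A),\operatorname{vol}(\bar A),B\}. \tag{4}$$

**Proof.** Partition $V(\Gamma)$ by Lemma 5 with parameter $B$. No part is all of $V(\Gamma)$, since $|Z|>B$. As $\tau$ is large, $\beta\ge1/\tau$, so $\rho\ge(\tau/\beta)^{c_1}$. Split each part $X$ with $\partial(X)>\rho$ by Lemma 7 with $t=\tau$, and leave the other parts whole. The resulting sets are the vertices of $\mathcal N$.

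For a vertex $x\subseteq X$, put $\operatorname{vol}(x)=\mu_X(x)$. For $x,y$ in different parts, put $w(xy)=e(x,y)$, omitting the edge if this is zero. For distinct $x,y$ in the same part $X$, put
$$w(xy)=\operatorname{vol}(x)\operatorname{vol}(y)/\partial(X).$$
Everything except (3) and (4) is now immediate.

Fix $A$ and write $\omega=w(A)$. Let $A^*\subseteq V(\Gamma)$ be the union of the parts having more than half their volume in $A$. A part split into volumes $a\le a'$ contributes $aa'/(a+a')\ge a/2$ to $\omega$. So passing from $A$ to $A^*$ moves volume at most $2\omega$. Consequently
$$d_\Gamma(A^*)\le3\omega,\qquad \big||A^*\cap Z|-z(A)\big|\le2\omega,\qquad \operatorname{vol}(A)\le2\omega+\sum_{X\subseteq A^*}\partial(X).$$
Since $Z$ is $\frac1{15}$-well-linked, $\min\{z(A),z(\bar A)\}\le47\omega$. This proves (3).

For (4), assume by symmetry that $z(A)\le47\omega$. Then $\partial(A^*)\le52\omega$. By Lemma 5(a), either $B\le52\omega$ or $\operatorname{vol}(A)\le106\omega$. ∎

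The point of (4) is that sets expand until their volume is $\tau$ times the largest volume of a vertex.

**Lemma 9.** Let $\ell,D\ge1$ and $0<\varepsilon\le1$. Let $M$ be a simple graph with $h$ vertices and maximum degree at most $D$. Let $\sigma\ge11\rho D\ell/\varepsilon$. Suppose a $\rho$-network has total volume $V$, where $8h\sigma/\varepsilon\le V\le2^\ell$. Then it has either

- a model of $M$ whose branch sets all have volume in $[\sigma,2\sigma]$, or
- a set $A$ with $V/4\le\operatorname{vol}(A)\le3V/4$ and $w(A)\le\varepsilon V$.

**Proof.** We maintain a partition of the vertices into a set $A$, a set $U$, and the branch sets of a model of an induced subgraph of $M$. The branch sets have volumes in $[\sigma,2\sigma]$, and $w(A,U)\le\varepsilon\operatorname{vol}(A)/2$. Initially $U$ contains every vertex.

The branch sets have total volume at most $2h\sigma\le\varepsilon V/4$. Thus $\operatorname{vol}(U)\ge V/2$ as long as $\operatorname{vol}(A)<V/4$. While $\operatorname{vol}(A)<V/4$ and the model is incomplete, perform the first applicable step below.

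1. If a nonempty $P\subseteq U$ has $\operatorname{vol}(P)\le\operatorname{vol}(U)/2$ and $w(P,U\setminus P)\le\varepsilon\operatorname{vol}(P)/2$, move $P$ to $A$.
2. If a branch set has no neighbour in $U$, remove it from the model and move it to $A$.
3. Otherwise, add a branch set for a missing vertex $x$ of $M$, as follows.

In step 3, a ball in the graph induced on $U$ grows in volume by a factor of at least $1+\varepsilon/4$ at each step, until it has more than half the volume of $U$. Hence any two vertices of $U$ are joined in $U$ by a path with at most $2\lceil4\ell/\varepsilon\rceil+1\le11\ell/\varepsilon$ vertices.

For each neighbour of $x$ already represented, choose a vertex of $U$ adjacent to its branch set. Join these at most $D$ vertices to one fixed vertex of $U$ by such paths. The union has volume at most $\sigma$. Enlarge it within $U$, keeping it connected, until its volume lies in $[\sigma,2\sigma]$. This is the new branch set, and we remove it from $U$.

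Each step either shrinks $U$, or leaves $U$ unchanged and removes a branch set. So the process stops. If the model is then incomplete, we have $V/4\le\operatorname{vol}(A)\le3V/4$ and $w(A)\le\varepsilon V/2+2\cdot\varepsilon V/4=\varepsilon V$. ∎

**Proposition 10.** There is a constant $c_2$ with the following property. Let $\ell\ge c_2$ be an integer with $9|V(\Gamma)|\le2^\ell$, and let $D\ge1$. Then $\Gamma$ contains as a minor every nonempty simple graph $M$ of maximum degree at most $D$ with
$$|V(M)|\,D\,\ell^{c_2}\le|Z|.$$

**Proof.** Set
$$r=\ell^3,\qquad t=\ell^9,\qquad \tau=t^2\ell^5 .$$
Take $\rho$, $B$ and $\mathcal N$ from Lemma 8, and put
$$\sigma=\rho t\ell^3,\qquad\varepsilon=1/(12\kappa\ell).$$
All these parameters are at most $\ell^{O(1)}$, with exponents independent of $c_2$. So we may assume $|Z|\ge2B$. Since $\ell$ is large, $\sigma\ge11\rho t\ell/\varepsilon$ and $B\ge8t\sigma/\varepsilon$.

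**Step 1: covering $\mathcal N$ by cliques.** Choose a maximal family of disjoint $K_t$ models in $\mathcal N$ whose branch sets all have volume in $[\sigma,2\sigma]$. Let $U$ be the set of uncovered vertices. We claim that
$$\operatorname{vol}(A)\le2\kappa\,w(A)\quad\text{for all }A\subseteq U. \tag{5}$$

Starting from $A$, repeatedly apply Lemma 9, with $K_t$ as the target graph, to the network induced on any piece of volume at least $B$. By maximality the lemma always returns a cut, and we split the piece along it. The recursion has depth at most $3\ell$, so the total weight cut is at most
$$3\ell\varepsilon\operatorname{vol}(A)=\operatorname{vol}(A)/(4\kappa).$$
By (4), each final piece $P$ satisfies $w(P)\ge\operatorname{vol}(P)/\kappa$ in $\mathcal N$. Summing gives $\operatorname{vol}(A)/\kappa\le w(A)+\operatorname{vol}(A)/(2\kappa)$, which is (5). In particular the family is nonempty.

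By (5) and max-flow min-cut, all $x\in U$ can simultaneously send $\operatorname{vol}(x)$ units to the branch sets, using edge capacities $2\kappa w$. Contract each branch set to a sink. Every vertex then carries $O(\sigma)$ units. By (F6), we can extend the branch sets to disjoint connected sets that cover $\mathcal N$ and each have volume at most $\eta/2$, where $\eta=O(\sigma\ell)$.

Call these extended sets *cells*. The weight leaving a cell is at most $\eta$. A *hub* is the union of the $t$ cells coming from one model. The cells of a hub are pairwise adjacent, and the hub has volume between $t\sigma$ and $t\eta$. By (4), every nontrivial bipartition of the hubs has crossing weight at least
$$\lambda=t\sigma/\kappa.$$

**Step 2: colouring the cells.** Give the cells independent uniformly random colours from $\{0,\dots,r-1\}$.

Consider a bipartition of the hubs with crossing weight $x$. A maximal matching of adjacent cells across it has at least $x/(2\eta)$ pairs. Fix a colour $j$. Each pair has both cells coloured $j$ with probability $r^{-2}$, independently of the other pairs. By Chernoff's inequality, at least $x/(4\eta r^2)$ pairs have both cells coloured $j$, except with probability at most
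$$\exp\big(-x/(16\eta r^2)\big)\le\exp(-10\ell x/\lambda).$$
Here we used $\lambda/(\eta r^2)=\Omega(\ell^2)$.

There are at most $2^\ell$ hubs. By (F7), the probability of failure for some bipartition and some colour is at most
$$r\sum_{i\ge1}2^{(2i+2)\ell}e^{-10i\ell}<\tfrac12.$$
The probability that some hub misses some colour is at most $2^\ell re^{-t/r}<\frac12$. Fix a colouring for which neither happens.

Let $Q_j$ be the simple graph on the hubs in which two hubs are adjacent if they contain adjacent cells of colour $j$. At most $t$ matched pairs join any two given hubs. Therefore
$$d_{Q_j}(A)\ge w(A)/(4\eta r^2t)$$
for every set $A$ of hubs. Every edge of $\mathcal N$ has weight at least $1/B$, so $Q_j$ has maximum degree at most $t\eta B$.

Let $Z^*$ be the set of hubs meeting $Z$. A hub contains at most $t\eta$ elements of $Z$. Using (3), we obtain an integer $\Lambda=\ell^{O(1)}$ such that:

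- $|Z^*|\ge|Z|/\Lambda$;
- every $Q_j$ is connected and has maximum degree at most $\Lambda$;
- $Z^*$ is $(1/\Lambda)$-well-linked in every $Q_j$.

**Step 3: building an expander.** Put $q=2\Lambda^2$. From a rooted spanning tree of $Q_0$, repeatedly remove a lowest vertex having at least $q$ descendants in $Z^*$ (counting itself), together with all its descendants. Each removed set contains at most $\Lambda q$ members of $Z^*$. After discarding one set if necessary, we have an even number
$$h\ge|Z|/\ell^{O(1)}$$
of disjoint *groups*. Each group is connected in $Q_0$. Designate $q$ members of $Z^*$ in each group.

Fix a bisection of the groups and a colour $j\ge1$. Give supply $1/q$ to each designated hub on one side, and demand $1/q$ to each designated hub on the other side. The net supply in a set $A$ of hubs has absolute value at most
$$\min\{|A\cap Z^*|,|Z^*\setminus A|\}/q\le(\Lambda/q)\,d_{Q_j}(A).$$
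So the demands can be met in $Q_j$ with edge capacities $\Lambda/q$. Each vertex then carries at most $(1+\Lambda^2)/q\le1$ units. Add a source or sink of capacity one for each group, joined to its designated hubs. Flow integrality gives $h/2$ vertex-disjoint paths in $Q_j$ whose ends match the groups across the bisection.

Play the game in (F8) on the groups, answering round $j$ with paths in $Q_j$. There are $O(\ell^2)<r$ rounds. Let $K$ be a resulting union of matchings with expansion at least $1/2$.

The colour-0 cells of a group form a connected set. The colour-$j$ cells along a path of $Q_j$ also form a connected set, and this set is adjacent to the colour-0 sets of the groups at its two ends. All these sets are disjoint. Hence $K$ is a minor of $\Gamma$.

Finally, make $K$ a 1-network by giving each vertex volume 1 and each edge weight $1/r$, adding the weights of parallel edges. Every set of between $h/4$ and $3h/4$ vertices has boundary weight at least $h/(8r)$. Apply Lemma 9 with $1/(10r)$ in place of $\varepsilon$ and $110rD\ell$ in place of $\sigma$. It gives a model of $M$ provided that $h\ge8800r^2\ell D|V(M)|$. This holds when $c_2$ is large. ∎

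## 6. From minors of the line graph to immersions

A graph is *$n$-joined* if it has an edge between every two disjoint sets of at least $n$ vertices.

**Lemma 11.** There is a constant $c_3$ with the following property. Let $n\ge2$. Let $G$ be loopless and four-edge-connected, with maximum degree at most five, and suppose every vertex is within distance four of $S\subseteq V(G)$. Suppose $L(G)$ has an $n$-joined minor $M$ with $N\ge c_3n\log n$ vertices. Then every $n$-vertex graph $H$ of maximum degree at most four is immersed in $G$ with all branch vertices in $S$.

**Proof.** Fix a model of $M$. Its branch sets are edge sets of connected subgraphs of $G$, and we identify them with the vertices of $M$.

A branch set is *inside* $A\subseteq V(G)$ if all its edges have both ends in $A$. Call $A$ *light* if fewer than $n$ branch sets are inside it. All but at most $d(A)$ branch sets are inside $A$ or inside $\bar A$, and no set inside $A$ is adjacent to a set inside $\bar A$. Thus
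$$A\text{ is light whenever at least }n\text{ branch sets are inside }\bar A. \tag{6}$$

**Step 1: choosing candidate branch vertices.** Put $\theta=\lfloor N/8\rfloor$. For $Y\subseteq V(G)$ define
$$f(Y)=\min\big(\{\theta\}\cup\{d(A):A\supseteq Y,\ A\text{ light}\}\big).$$
If $A,A'$ are light and $d(A),d(A')<\theta$, then $A\cap A'$ is light, and so is $A\cup A'$ by (6). Together with the submodularity of $d$, this shows that the monotone integer-valued function $f$ is submodular.

We claim that some $S'\subseteq S$ has
$$|S'|=8n,\qquad f(S')\ge32n. \tag{7}$$
Choose $S'\subseteq S$ maximal subject to $|S'|\le8n$ and $f(S')\ge4|S'|$. By (6), $S'$ is light, so $f(S')\le40n$. Suppose $|S'|<8n$.

Say that $Y$ has *excess at most $i$* if $f(Y\cup\{v\})\le f(Y)+i$ for all $v\in S$. By maximality, $S'$ has excess at most 3.

For $Y$ with $f(Y)<\theta$, let its *closure* be $A=\{v:f(Y\cup\{v\})=f(Y)\}$. Submodularity gives $f(A)=f(Y)$, and every proper superset of $A$ has a larger $f$-value. It follows that $A$ is light and $d(A)=f(Y)$.

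Suppose $Y$ has excess at most $i\in\{1,2,3\}$ and $f(Y)\le960n$. We construct $Y'$ with excess at most $i-1$ and $f(Y')\le(i+1)f(Y)$.

Let $A$ be the closure of $Y$. For each $v\in S\setminus A$, choose a light set $A_v\supseteq A\cup\{v\}$ with $d(A_v)\le d(A)+i$. The set $A_v\setminus A$ has an edge to $A$, since otherwise four-edge-connectivity gives
$$d(A_v)=d(A)+d(A_v\setminus A)\ge d(A)+4.$$
So a maximal disjoint family of the sets $A_v\setminus A$ has at most $d(A)$ members. Let $Y'$ be their union with $A$. Submodularity gives $f(Y')\le(i+1)f(Y)$. For every $v\in S\setminus A$, the set $A_v\cap Y'$ properly contains $A$. Therefore
$$f(Y'\cup\{v\})\le f(Y')+f(A_v)-f(A_v\cap Y')\le f(Y')+i-1,$$
as required.

Apply this construction three times, starting from $S'$, and then take the closure. We obtain a light set $A\supseteq S$ with $d(A)\le24\cdot40n=960n$. Every vertex outside $A$ is within distance three of an end of an edge leaving $A$. So $G[\bar A]$ has $O(n)$ edges. But at least $N-961n$ branch sets are inside $\bar A$. This is a contradiction when $c_3$ is large, and (7) follows.

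**Step 2: attaching the candidates to intact branch sets.** Let $R$ be the set of edges incident with $S'$, and put $q=32n$.

For any family $I$ of at most $40n+16q$ branch sets, there are $q$ disjoint paths in $L(G)$ from $R$ to distinct branch sets outside $I$. To see this, choose one element from each branch set outside $I$, and suppose that a set $W$ of fewer than $q$ edges of $G$ separates $R$ from these elements in $L(G)$. Let $A$ be the union of the components of $G-W$ meeting $S'$. Every branch set outside $I$ that avoids $W$ is inside $\bar A$. So $A$ is light and $d(A)<q$, contrary to (7). Menger's theorem now gives the paths.

Let $I_0$ be the family of branch sets meeting $R$. For $j=1,\dots,16$, choose $q$ disjoint paths $\mathcal P_j$ from $R$ to distinct branch sets outside $I_{j-1}$, with minimum total length. Form $I_j$ by adding their $q$ end sets to $I_{j-1}$. The paths of $\mathcal P_j$ meet no branch set outside $I_j$, since otherwise one could be shortened. Put $I=I_{16}$.

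In $L(G)$, contract every branch set outside $I$, and let $F$ be the set of resulting vertices. We claim that there are at least $7q/8$ disjoint paths from $R$ to $F$.

Otherwise some $W$ with $|W|<7q/8$ separates $R$ from $F$. More than $q/8$ paths of each $\mathcal P_j$ avoid $W$. Together these paths end in more than $2q$ different members of $I$, and more than $q$ of those members avoid $W$. None of them is adjacent to a member of $F\setminus W$. Since $q\ge n$ and $|F\setminus W|\ge n$, this contradicts the assumption that $M$ is $n$-joined.

We thus have $28n$ disjoint *attachment paths*, each meeting $R$ only at its first vertex and $F$ only at its last. The first vertex of such a path is an edge of $G$ with exactly one end in $S'$, because it is adjacent to an edge outside $R$. Assign the path to that end.

Each of the $8n$ vertices of $S'$ receives at most five paths, so at least $2n$ of them receive at least four. Choose $2n$ such vertices and call them *roots*. Keep four attachment paths for each root, and call their last vertices the *terminals* of that root. These are $8n$ distinct vertices of $M-I$.

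**Step 3: joining the terminals.** Assign distinct roots to the vertices of $H$. At each vertex of $H$, assign distinct terminals of its root to the incident edge-ends. We seek disjoint paths in $M-I$ joining the two terminals of each edge of $H$, and we allow roots to be replaced along the way.

Start with $A=\emptyset$, and let $U$ be the set of vertices of $M-I$ that are not terminals. Until all edges are routed or $|A|\ge n$, perform the first applicable step below.

1. If a nonempty $P\subseteq U$ with $|P|\le n$ has at most $|P|$ neighbours in $U\setminus P$, move $P$ from $U$ to $A$.
2. If a terminal of an assigned root has no neighbour in $U$, add that terminal to $A$. Replace the root by one not used before. Abandon the at most four paths ending at the old root's terminals, without returning their vertices to $U$.
3. Otherwise, take an unrouted edge of $H$. Join its terminals by a shortest path with interior in $U$, and remove that interior from $U$.

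In step 3, balls in $M[U]$ at least double in size at each step until they have more than $n$ vertices. Two balls of that size intersect or are adjacent. So the required path exists and has $O(\log n)$ vertices.

Step 2 occurs at most $n$ times, so we do not run out of roots. At most $2n+4n$ paths are ever built. Also $|A|\le2n$ throughout. Hence the process stops, and at all times
$$|U|\ge N-O(n\log n)\ge3n.$$
Every step preserves the property that $A$ has at most $|A|$ neighbours in $U$. If $|A|\ge n$, then at least $n$ vertices of $U$ have no neighbour in $A$, which is impossible. So all edges are routed.

For each edge of $H$, take the branch sets along its path in $M$ together with its two attachment paths. These are pairwise disjoint sets of edges of $G$. Each contains exactly two edges of $R$, incident with the required roots. Its other edges form a connected subgraph of $G-S'$ containing the other ends of those two edges. Each set therefore contains a path between the required roots, or a cycle in the case of a loop, whose interior avoids $S'$. This is the desired immersion. ∎

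## 7. Proofs of the theorems

**Proof of Theorem 1.** First let $G$ be four-edge-connected, and put $k=\lceil n(\log2n)^C\rceil$. For large $C$, Lemma 3 gives $G_1$, $S$, and a $\frac1{15}$-well-linked set $Z$ in $L(G_1)$ with $|Z|\ge k/(\log k)^{O(1)}$. Choose an integer $\ell=O(\log k)$ with
$$\ell\ge\max\{c_2,c_3,\log k\},\qquad 9|E(G_1)|\le2^\ell.$$

Put $N=n\ell^2$, so that $N\ge c_3n\log n$. There is an $n$-joined graph $M$ on $N$ vertices with maximum degree at most $\ell^4$. Indeed, take a random graph with edge probability $\min\{1,4\ln N/n\}$. It fails to be $n$-joined with probability at most $N^{2n}N^{-4n}$. Its expected degrees are $O(\ell^3)$, so Chernoff's inequality gives the degree bound with probability more than $1/2$.

When $C$ is large enough, $N\ell^4\ell^{c_2}=n\ell^{c_2+6}\le|Z|$ for every $n\ge2$. By Proposition 10, $M$ is a minor of $L(G_1)$. By Lemma 11, every $n$-vertex graph of maximum degree at most four is immersed in $G_1$ with its branch vertices in $S$. By Lemma 3, it is immersed in $G$.

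Now suppose only that $G$ has no edge-cut of size three, and use induction on $|V(G)|$. If $G$ is not four-edge-connected, take a minimum cut $(A,\bar A)$, which has at most two edges. Consider $G[A]$ and $G[\bar A]$. If the cut has two edges, add to each of these graphs an edge, possibly a loop, joining the two ends on its side.

Both resulting graphs are immersed in $G$, because the two sides of a minimum cut of size two are connected. Each of their cuts extends to a cut of $G$ of the same size, so neither has a cut of size three. Finally, $\operatorname{tw}(G)$ is at most the maximum of their tree-widths and 2. Apply the induction hypothesis to one of larger tree-width. ∎

**Proof of Theorem 2.** The upper bound is Theorem 1 with $n=g^2$.

For the lower bound we use the girth argument of [5]. Lubotzky, Phillips and Sarnak [19] construct, for every large prime $p\equiv1\pmod4$, a connected 6-regular Cayley graph with $N=\Theta(p^3)$ vertices, girth $\Omega(\log N)$, and second eigenvalue at most $2\sqrt5$. These graphs are expanders, so they have tree-width $\Omega(N)$ by (F2). They are 6-edge-connected, because the edge-connectivity of a connected vertex-transitive simple graph equals its degree [20].

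The grid $J_g$ has $\lfloor g/2\rfloor^2$ disjoint cycles. An immersion of $J_g$ in one of these graphs gives that many edge-disjoint cycles, and hence $3N=\Omega(g^2\log N)$. Consecutive available values of $N$ have bounded ratio. So for a small constant $\delta>0$ and all large $g$, we can choose $N=\Theta(\delta g^2\log g)$ for which there is no such immersion. Thus $\phi(g)=\Omega(g^2\log g)$. ∎

It remains open whether $\phi(g)=\Theta(g^2\log g)$.

## References

1. M. Chudnovsky, Z. Dvořák, T. Klimošová, P. Seymour, Immersion in four-edge-connected graphs, *J. Combin. Theory Ser. B* 116 (2016), 208–218.
2. H. Barabash, J. Geelen, R. McCarty, C. McFarland, P. Wollan, Finding full immersions is fixed-parameter tractable in labeled tour graphs, arXiv:2611.06776.
3. J. Chuzhoy, Z. Tan, Towards tight(er) bounds for the excluded grid theorem, *J. Combin. Theory Ser. B* 146 (2021), 219–265.
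4. M. Hajiaghayi, A polynomial-time sixth-power excluded grid theorem, arXiv:2611.16755.
5. N. Robertson, P. Seymour, R. Thomas, Quickly excluding a planar graph, *J. Combin. Theory Ser. B* 62 (1994), 323–348.
6. C. Chekuri, S. Khanna, F. B. Shepherd, Multicommodity flow, well-linked terminals, and routing problems, STOC 2005.
7. M. Andrews, Approximation algorithms for the edge-disjoint paths problem via Räcke decompositions, FOCS 2010.
8. J. Chuzhoy, Routing in undirected graphs with constant congestion, STOC 2012; arXiv:1107.2554.
9. S. Rao, S. Zhou, Edge disjoint paths in moderately connected graphs, *SIAM J. Comput.* 39 (2010).
10. S. Plotkin, S. Rao, W. D. Smith, Shallow excluded minors and improved graph decompositions, SODA 1994.
11. M. Krivelevich, Expanders – how to find them, and what to find in them, *Surveys in Combinatorics 2019*.
12. K. Kawarabayashi, R. Thomas, P. Wollan, A new proof of the flat wall theorem, *J. Combin. Theory Ser. B* 129 (2018); arXiv:1207.6927.
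13. C. Chekuri, J. Chuzhoy, Degree-3 treewidth sparsifiers, SODA 2015; arXiv:1410.1016.
14. D. J. Harvey, D. R. Wood, Parameters tied to treewidth, *J. Graph Theory* 84 (2017).
15. M. Gorsky, G. Stamoulis, D. M. Thilikos, S. Wiederrecht, Catching rats in $H$-minor-free graphs, SODA 2026; arXiv:2506.22857.
16. J. Chen, R. D. Kleinberg, L. Lovász, R. Rajaraman, R. Sundaram, A. Vetta, (Almost) tight bounds and existence theorems for single-commodity confluent flows, *J. ACM* 54 (2007).
17. D. R. Karger, C. Stein, A new approach to the minimum cut problem, *J. ACM* 43 (1996).
18. R. Khandekar, S. Rao, U. Vazirani, Graph partitioning using single commodity flows, *J. ACM* 56 (2009).
19. A. Lubotzky, R. Phillips, P. Sarnak, Ramanujan graphs, *Combinatorica* 8 (1988).
20. W. Mader, Minimale $n$-fach kantenzusammenhängende Graphen, *Math. Ann.* 191 (1971).
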